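# A short proof of Fu's theorem on the comultiplication of modified quantum affine $\mathfrak{sl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that, for $N>n$, every structure constant of the comultiplication of $\dot{\mathbf U}(\widehat{\mathfrak{sl}}_n)$ in its canonical basis equals one of $\mathbf U(\widehat{\mathfrak{sl}}_N)^+$, up to an explicit power of $v$. In particular, these constants lie in $\mathbb N[v,v^{-1}]$. We deduce this theorem from the $\mathfrak{sl}_2$ formula for the coproduct of a divided power. The proof gives a more general identity, in which the rows and the columns of the indexing matrices are relabelled independently.

## 1. Introduction

### Known results

For a symmetric Cartan datum, Lusztig proved that the comultiplication of $\mathbf U^+$ is positive in the canonical basis. He conjectured the same for the modified form $\dot{\mathbf U}$ [L2, 14.4.13 and 25.4.2]. Grojnowski settled finite type $A$ in unpublished work (see [FL]). For $\widehat{\mathfrak{sl}}_n$ we know of three proofs.

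* **Fu** [Fu, Theorem 4.1] identifies the constants with those of $\mathbf U(\widehat{\mathfrak{sl}}_N)^+$, for every $N>n$. Following Fu and Shoji's treatment of multiplication [FS], he passes to affine $q$-Schur algebras, shifts the columns of the indexing matrices, and inserts zero rows and columns. To control the coproduct of the shift, he expresses it through the affine Hecke algebra, proves an identity in the Bernstein generators, and computes on tensor space. He also uses a theorem of Du and Fu [DF] on canonical bases of quantum affine $\mathfrak{gl}_n$.
* **Fan and Li** [FL] prove positivity geometrically. They use Braden's hyperbolic localization and an analysis of a twist in the geometric coproduct.
* **Fang and He** [FH1] prove positivity for every symmetric Cartan datum, and deduce positivity of multiplication in [FH2]. They realize certain tensor products, compatibly with canonical bases, as subquotients of Verma modules for a diagram with twice as many vertices.

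The last two proofs do not give the comparison with $\widehat{\mathfrak{sl}}_N$. To our knowledge, Fu's is the only existing proof of that statement.

### What is new

We prove Fu's theorem in full, by a shorter argument. We keep his plan of making the matrices upper triangular inside a Schur algebra, but replace the main step.

The column shift and the insertion of zeros are instances of one operation: placing $n$ periodic indices among $N$ periodic slots. Since $N>n$, some slot is empty, so any placement can be turned into any other by sliding one index at a time into an adjacent empty slot. A slide is multiplication by a divided power $E_j^{(a)}$ or $F_j^{(a)}$. Because the slot is empty, each weight component of its coproduct has a single term, with coefficient $1$. This gives Lemma 2, which is the new ingredient.

The proof therefore needs no computation in the Hecke algebra or on tensor space, no double Hall algebra, and no lemma of [Fu], [FS] or [DF]. Its only calculation is the cancellation $v^{bc}v^{-bc}=1$. It also applies to arbitrary placements of the rows and of the columns, whereas Fu treats one family of them.

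Formulas expressing rotations of weights as products of divided powers appear in [MT, Definition 2.12]; see also [DG]. The embedding given by inserting zero rows and columns appears in [DDF, §4.1] and [FS].

## 2. Definitions and statement

Sections 2.1–2.4 define the three families of structure constants in the theorem and state everything we quote. Fu's proof relies on this background too. None of it compares two different ranks.

Let $n\ge2$. Let $\Theta(n)$ be the set of matrices $A=(a_{ij})_{i,j\in\mathbb Z}$ over $\mathbb N$ with $a_{i+n,j+n}=a_{ij}$ and finitely many nonzero entries in each row. We use the following notation.

* $\operatorname{ro}A$ and $\operatorname{co}A$ are the sequences of row and column sums, and $\sigma(A)=\sum_{i=1}^n(\operatorname{ro}A)_i$.
* $I$ is the identity matrix, and $e_{ij}$ is the periodic matrix unit.
* $\Theta^+(n)$ is the set of strictly upper triangular matrices. For $M\in\Theta^+(n)$, put $\mathbf d(M)_i=\sum_{s\le i<t}m_{st}$.
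* $A$ is *aperiodic* if for each $l\neq0$ some $a_{i,i+l}$ is zero.
* A *weight* is an $n$-periodic sequence in $\mathbb N$. Its *size* is its sum over one period. Put $\langle\lambda,\mu\rangle=\sum_{i=1}^n\lambda_i(\mu_i-\mu_{i+1})$.

The same notation is used with $N$ in place of $n$.

### 2.1. The Schur algebra

We follow [L3, §§1 and 4]. Fix a field $\Bbbk$ and a free $\Bbbk[\epsilon,\epsilon^{-1}]$-module of rank $r$. An *$n$-chain* is a sequence $L=(L_i)_{i\in\mathbb Z}$ of $\Bbbk[\epsilon]$-lattices in it with $L_{i-1}\subseteq L_i$ and $L_{i-n}=\epsilon L_i$. A pair $(L,L')$ is *in position* $A$ if
$$a_{ij}=\dim\frac{L_i\cap L'_j}{L_{i-1}\cap L'_j+L_i\cap L'_{j-1}}.$$
In that case $(\operatorname{ro}A)_i=\dim L_i/L_{i-1}$ and $(\operatorname{co}A)_j=\dim L'_j/L'_{j-1}$. For such an $L$ and algebraically closed $\Bbbk$, let $X_A^L$ be the variety of all $L'$ with $(L,L')$ in position $A$. Let $d_A$ be its dimension.

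The $\mathbb Q(v)$-algebra $S(n,r)$ has a basis $\{[A]:\sigma(A)=r\}$. For finite $\Bbbk$ and $v^2=|\Bbbk|$, the elements $v^{d_A}[A]$ multiply as the characteristic functions of the positions do under convolution. The elements $1_\lambda=[\operatorname{diag}\lambda]$ are orthogonal idempotents with sum $1$. The canonical basis is
$$\theta_A=\sum_{M}\sum_s\dim\mathcal H^{\,s-d_M}_M\big(\mathrm{IC}(\overline{X^L_A})\big)\,v^s\,[M]\ \in\ 1_{\operatorname{ro}A}\,S(n,r)\,1_{\operatorname{co}A},$$
where $\mathcal H_M$ denotes stalk cohomology on the stratum $X_M^L\subseteq\overline{X_A^L}$.

The two bases span the same $\mathbb Z[v^{-1}]$-module $\mathcal L$, and $\theta_A\equiv[A]\pmod{v^{-1}\mathcal L}$. There is a ring involution of $S(n,r)$, called bar, that sends $v$ to $v^{-1}$ and fixes every $\theta_A$.

### 2.2. The quantum group and the constants $g$

Let $\mathbf U_n=\mathbf U(\widehat{\mathfrak{sl}}_n)$, with generators $E_j,F_j,K_j^{\pm1}$ for $j\in\mathbb Z/n$. Our $K_j$ is Fu's $\widetilde K_j$. The comultiplication satisfies $\Delta K_j=K_j\otimes K_j$ and
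$$\Delta E_j^{(a)}=\sum_{b+c=a}v^{bc}E_j^{(b)}\otimes E_j^{(c)}K_j^{b},\qquad
\Delta F_j^{(a)}=\sum_{b+c=a}v^{bc}F_j^{(b)}K_j^{-c}\otimes F_j^{(c)}.\tag{1}$$
This is [L2, 3.1.5], with the tensor factors interchanged as in [Fu].

There is a homomorphism $\zeta_r:\mathbf U_n\to S(n,r)$ ([L3], [DDF, 3.6.3]) with
$$K_j\mapsto\sum_\lambda v^{\lambda_j-\lambda_{j+1}}1_\lambda,\quad
E_j^{(a)}\mapsto\sum_\mu[ae_{j,j+1}+\operatorname{diag}\mu],\quad
F_j^{(a)}\mapsto\sum_\mu[ae_{j+1,j}+\operatorname{diag}\mu].\tag{2}$$
Such sums always run over the weights for which the matrix has $\sigma=r$. We write $E_j,F_j,K_j$ also for their images.

For $r=r'+r''$, the coproduct of the Schur algebra is an algebra homomorphism $D=\Delta_{r',r''}:S(n,r)\to S(n,r')\otimes S(n,r'')$ with
$$D\circ\zeta_r=(\zeta_{r'}\otimes\zeta_{r''})\circ\Delta.\tag{3}$$
It is defined in [Fu, §2]; see [L4] and [FL] for the geometric version. The proof uses no other property of $D$. The constants $g$ are defined by
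$$D(\theta_A)=\sum_{B,C} g^{r',r''}_{A,B,C}\,\theta_B\otimes\theta_C.$$

### 2.3. The positive part and the constants $f$

The algebra $\mathbf U_n^+$ lies in the Hall algebra of the cyclic quiver, which has a standard basis $\{\tilde u_M:M\in\Theta^+(n)\}$. The map $\zeta_r$ extends from $\mathbf U_n^+$ to the Hall algebra by $\tilde u_M\mapsto\sum_\mu[M+\operatorname{diag}\mu]$ ([VV], [DDF, 3.6.3]).

The canonical basis $\{\theta_M^+\}$ of $\mathbf U_n^+$ is indexed by the aperiodic $M\in\Theta^+(n)$ [L1]. Each $\theta_M^+$ lies in $\tilde u_M+\sum_Pv^{-1}\mathbb Z[v^{-1}]\tilde u_P$ and is fixed by the ring involution $v\mapsto v^{-1}$, $E_j\mapsto E_j$. With $K^{\mathbf d}=\prod_jK_j^{d_j}$, write
$$\Delta\theta_M^+=\sum_{P,Q\ \text{aperiodic}}f_{M,P,Q}\;\theta_P^+\otimes\theta_Q^+K^{\mathbf d(P)}.\tag{4}$$
Lusztig's positivity theorem states that $f_{M,P,Q}\in\mathbb N[v,v^{-1}]$ [L2, 14.4.13].

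### 2.4. The modified form and the constants $h$

The algebra $\dot{\mathbf U}_n$ has idempotents $1_{\bar\lambda}$, where $\bar\lambda$ is the class of $\lambda$ modulo constant sequences. Define $\dot\zeta_r(1_{\bar\lambda}u1_{\bar\mu})=1_\lambda\zeta_r(u)1_\mu$ if the two classes are represented by weights $\lambda,\mu$ of size $r$, and let it be $0$ otherwise.

Let $\mathcal Y(n)$ be the set of aperiodic matrices with at least one zero diagonal entry. The theorem is stated in terms of the following labelling, due to Lusztig and Schiffmann–Vasserot ([L4], [SV]; see also [M]). The canonical basis of $\dot{\mathbf U}_n$ consists of elements $\mathfrak b_A\in1_{\overline{\operatorname{ro}A}}\dot{\mathbf U}_n1_{\overline{\operatorname{co}A}}$, for $A\in\mathcal Y(n)$, with
$$\dot\zeta_r(\mathfrak b_A)=\begin{cases}\theta_{A+mI}&\text{if }r=\sigma(A)+mn,\ m\in\mathbb N,\\0&\text{otherwise.}\end{cases}\tag{5}$$

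Call $A,B,C\in\mathcal Y(n)$ *compatible* if $\operatorname{ro}A\equiv\operatorname{ro}B+\operatorname{ro}C$ and $\operatorname{co}A\equiv\operatorname{co}B+\operatorname{co}C$ modulo constant sequences. For such a triple, write $\mathfrak b_A=1_{\overline{\operatorname{ro}A}}\,u\,1_{\overline{\operatorname{co}A}}$ with $u\in\mathbf U_n$. The structure constant $h_{A,B,C}$ is the coefficient of $\mathfrak b_B\otimes\mathfrak b_C$ in
$$(1_{\overline{\operatorname{ro}B}}\otimes1_{\overline{\operatorname{ro}C}})\,\Delta(u)\,(1_{\overline{\operatorname{co}B}}\otimes1_{\overline{\operatorname{co}C}}).\tag{6}$$

### 2.5. The theorem

Fix $N>n$. A *placement* is a strictly increasing map $\phi:\mathbb Z\to\mathbb Z$ with $\phi(i+n)=\phi(i)+N$. For placements $\phi,\psi$ and $A\in\Theta(n)$, let $A^{\phi\psi}\in\Theta(N)$ have the entry $a_{ij}$ at $(\phi(i),\psi(j))$ and zeros elsewhere. It has a zero row, so it is aperiodic.

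**Theorem.** *Let $A,B,C\in\mathcal Y(n)$ be compatible, and put $r'=\sigma(B)$, $r''=\sigma(C)$. Then $h_{A,B,C}=0$ unless $r'+r''=\sigma(A)+mn$ for some $m\in\mathbb N$. If such an $m$ exists, let $\phi,\psi$ be any placements for which*
$$A'=(A+mI)^{\phi\psi},\qquad B'=B^{\phi\psi},\qquad C'=C^{\phi\psi}$$
*are strictly upper triangular. Then*
$$h_{A,B,C}=g^{r',r''}_{A+mI,B,C}=v^{\langle\mathbf d(B'),\,\operatorname{co}C'\rangle}f_{A',B',C'}\ \in\ \mathbb N[v,v^{-1}].$$

To recover [Fu, Theorem 4.1], take $\phi(i)=i$ for $1\le i\le n$, and $\psi(j)=\phi(j-kn)$. Then $M^{\phi\psi}$ is Fu's matrix $\widetilde{\eta_k(M)}$. It is strictly upper triangular exactly when $kn<j-i$ for all nonzero entries $m_{ij}$. Only finitely many differences $j-i$ occur in our three matrices, so there is a $k_0$ such that the theorem applies for all $k\le k_0$.

## 3. Proof

For every $r$, define a linear map
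$$R_{\phi\psi}:S(n,r)\to S(N,r),\qquad[A]\mapsto[A^{\phi\psi}].$$
The first lemma holds because this map only renumbers lattices.

**Lemma 1.** *For all placements $\phi,\chi,\psi$, we have $R_{\phi\chi}(x)R_{\chi\psi}(y)=R_{\phi\psi}(xy)$ and $R_{\phi\psi}(\theta_A)=\theta_{A^{\phi\psi}}$.*

*Proof.* For an $n$-chain $L$, put $L^\phi_s=L_i$ for $\phi(i)\le s<\phi(i+1)$. This is a bijection from the $n$-chains onto the $N$-chains that jump only at indices in $\operatorname{im}\phi$. We have $L^\phi_{\phi(i)}=L_i$ and $L^\phi_{\phi(i)-1}=L_{i-1}$. So the pairs in position $A^{\phi\psi}$ are exactly the pairs $(L^\phi,L'^\psi)$ with $(L,L')$ in position $A$.

Thus $L'\mapsto L'^\psi$ identifies the closures of $X_A^L$ and $X^{L^\phi}_{A^{\phi\psi}}$, stratum by stratum. This gives $d_A=d_{A^{\phi\psi}}$ and the second formula. The first follows because the two convolutions count the same intermediate chains, under $L'\mapsto L'^\chi$. ∎

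A weight of given size is determined by the differences $\lambda_j-\lambda_{j+1}$. By (2), the $1_\lambda$ are therefore the joint spectral projections of the $K_j$, and are polynomials in them. Since $D(K_j)=K_j\otimes K_j$, we obtain in every rank
$$1_\lambda\in\operatorname{im}\zeta_r,\qquad D(1_\lambda)=\sum_{\alpha+\beta=\lambda}1_\alpha\otimes1_\beta.\tag{7}$$

**Lemma 2.** *For all placements $\phi,\psi$ and all $x\in\zeta_r(\mathbf U_n)$,*
$$D\big(R_{\phi\psi}(x)\big)=(R_{\phi\psi}\otimes R_{\phi\psi})\big(D(x)\big).$$

*Proof.* Call $x$ *good for* $(\phi,\psi)$ if this equation holds. Lemma 1 and the multiplicativity of $D$ give a product rule:

> If $x$ is good for $(\phi,\chi)$ and $y$ is good for $(\chi,\psi)$, then $xy$ is good for $(\phi,\psi)$.

Write $\lambda\subset\phi$ if the $N$-periodic weight $\lambda$ vanishes outside $\operatorname{im}\phi$. Note that $\alpha+\beta\subset\phi$ if and only if $\alpha\subset\phi$ and $\beta\subset\phi$. By (7), the element $p_\phi=R_{\phi\phi}(1)=\sum_{\lambda\subset\phi}1_\lambda$ satisfies $D(p_\phi)=p_\phi\otimes p_\phi$. So $1$ is good for $(\phi,\phi)$.

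*Step 1: one slide.* Suppose that $\psi(i)=j+1$ and $j\notin\operatorname{im}\psi$. Lowering $\psi$ by $1$ on $i+n\mathbb Z$ gives a placement $\phi$. We call $\phi$ and $\psi$ *neighbours*. By (2),
$$R_{\phi\psi}(1)=\sum_{\lambda\subset\psi}E_j^{(\lambda_{j+1})}1_\lambda,\qquad
R_{\psi\phi}(1)=\sum_{\lambda\subset\phi}F_j^{(\lambda_j)}1_\lambda.$$

Let $\alpha,\beta\subset\psi$, and put $b=\alpha_{j+1}$, $c=\beta_{j+1}$. By (2), $E_j^{(t)}1_\alpha=0$ for $t>b$, and $E_j^{(t)}1_\beta=0$ for $t>c$. So only one term of (1) survives:
$$D\big(E_j^{(b+c)}\big)(1_\alpha\otimes1_\beta)=v^{bc}E_j^{(b)}1_\alpha\otimes E_j^{(c)}K_j^b1_\beta=E_j^{(b)}1_\alpha\otimes E_j^{(c)}1_\beta.$$
Here $K_j^b1_\beta=v^{-bc}1_\beta$, because $\beta_j=0$. Summing over $\alpha,\beta$ and using (7), we find that $1$ is good for $(\phi,\psi)$.

Likewise, let $\alpha,\beta\subset\phi$, and put $b=\alpha_j$, $c=\beta_j$. Then $\alpha_{j+1}=0$, and
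$$D\big(F_j^{(b+c)}\big)(1_\alpha\otimes1_\beta)=v^{bc}F_j^{(b)}K_j^{-c}1_\alpha\otimes F_j^{(c)}1_\beta=F_j^{(b)}1_\alpha\otimes F_j^{(c)}1_\beta.$$
So $1$ is good for $(\psi,\phi)$ as well.

*Step 2: any two placements are joined by a sequence of neighbours.* We use induction on $\sum_{i=1}^n|\phi(i)-\psi(i)|$. If $\phi\ne\psi$, we may assume by symmetry that $\psi(i)>\phi(i)$ for some $i$.

If $\psi(i)-1\in\operatorname{im}\psi$, then $\psi(i-1)=\psi(i)-1>\phi(i-1)$, and we replace $i$ by $i-1$. This cannot happen $n$ times in a row, because $\psi(i)-\psi(i-n)=N>n$. So we may assume that $\psi(i)-1\notin\operatorname{im}\psi$. Lowering $\psi$ on $i+n\mathbb Z$ then gives a neighbour closer to $\phi$, which completes the induction.

By Step 1 and the product rule, $1$ is good for every pair. Writing $x=1\cdot x\cdot1$, we see that an element good for one pair is good for all pairs. These elements form a subalgebra of $S(n,r)$.

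*Step 3: the generators.* Given $i$, let $\chi$ be the placement that fixes $i,i+1,\dots,i+n-1$. Since $\chi$ fixes both $i$ and $i+1$, formula (2) shows that $R_{\chi\chi}$ sends $E_i,F_i,K_i^{\pm1}$ to $E_ip_\chi,F_ip_\chi,K_i^{\pm1}p_\chi$. The coproducts of these generators are given by the same formulas in ranks $n$ and $N$, and $D(p_\chi)=p_\chi\otimes p_\chi$. So they are good for $(\chi,\chi)$. The subalgebra of Step 2 therefore contains $\zeta_r(\mathbf U_n)$. ∎

The last lemma is known for the whole Hall algebra [DF]. We need only the aperiodic case, which has a direct proof.

**Lemma 3.** *If $M\in\Theta^+(N)$ is aperiodic, then $\zeta_r(\theta_M^+)=\sum_\mu\theta_{M+\operatorname{diag}\mu}$.*

*Proof.* For $A=e_{j,j+1}+\operatorname{diag}\mu$, the variety $X_A^L$ is a projective space, so $[A]=\theta_A$. Hence each $\zeta_r(E_j)$ is bar-invariant, and so is $\zeta_r(\theta^+_M)$. Both sides of the formula are thus bar-invariant. Both are congruent to $\sum_\mu[M+\operatorname{diag}\mu]$ modulo $v^{-1}\mathcal L$. The coordinates of their difference in the canonical basis are therefore bar-invariant elements of $v^{-1}\mathbb Z[v^{-1}]$, and so they vanish. ∎

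**Proof of the Theorem.** Put $r=r'+r''$. We compare coefficients three times.

(i) By (3) and (7), the map $\dot\zeta_{r'}\otimes\dot\zeta_{r''}$ sends (6) to
$$(1_{\operatorname{ro}B}\otimes1_{\operatorname{ro}C})\,D(\dot\zeta_r\mathfrak b_A)\,(1_{\operatorname{co}B}\otimes1_{\operatorname{co}C}).$$
By (5), it sends $\mathfrak b_B\otimes\mathfrak b_C$ to $\theta_B\otimes\theta_C$, and every other canonical basis vector to a different basis vector or to $0$. So $h_{A,B,C}$ is the coefficient of $\theta_B\otimes\theta_C$ in $D(\dot\zeta_r\mathfrak b_A)$. By (5) again, it vanishes unless $r=\sigma(A)+mn$ with $m\in\mathbb N$, and in that case
$$h_{A,B,C}=g^{r',r''}_{A+mI,B,C}.$$

(ii) By (7), the element $\theta_{A+mI}=\dot\zeta_r(\mathfrak b_A)$ lies in $\zeta_r(\mathbf U_n)$. Lemmas 1 and 2 give
$$D(\theta_{A'})=\sum_{P,Q}g^{r',r''}_{A+mI,P,Q}\;\theta_{P^{\phi\psi}}\otimes\theta_{Q^{\phi\psi}}.$$
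The map $P\mapsto P^{\phi\psi}$ is injective, so the coefficient of $\theta_{B'}\otimes\theta_{C'}$ in $D(\theta_{A'})$ is $g^{r',r''}_{A+mI,B,C}$.

(iii) Since $\sigma(A')=r$, Lemma 3 gives $\theta_{A'}=\zeta_r(\theta^+_{A'})$. By (3), (4) and Lemma 3,
$$D(\theta_{A'})=\sum_{P,Q}\sum_{\mu,\nu}f_{A',P,Q}\;\theta_{P+\operatorname{diag}\mu}\otimes\theta_{Q+\operatorname{diag}\nu}K^{\mathbf d(P)}.$$
By (2), $\theta_MK^{\mathbf d}=v^{\langle\mathbf d,\operatorname{co}M\rangle}\theta_M$ for every $M$. As $B'$ and $C'$ have zero diagonal, only the term with $P=B'$, $Q=C'$ and $\mu=\nu=0$ contributes to $\theta_{B'}\otimes\theta_{C'}$. So the coefficient found in (ii) also equals $v^{\langle\mathbf d(B'),\operatorname{co}C'\rangle}f_{A',B',C'}$. This lies in $\mathbb N[v,v^{-1}]$ by Lusztig's theorem for $\mathbf U_N^+$. ∎

## 4. Complements

Nothing in this section is used above.

**The exponent.** We have $\mathbf d(M)_i-\mathbf d(M)_{i-1}=(\operatorname{ro}M-\operatorname{co}M)_i$. For Fu's placements, summation by parts therefore gives
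$$\langle\mathbf d(B'),\operatorname{co}C'\rangle=\sum_{i=1}^n(\operatorname{ro}B-\operatorname{co}B)_i\,(\operatorname{co}C)_i,$$
which is independent of $k$ and $N$.

**An example outside Fu's family of placements.** Let $n=2$, $N=3$, $A=e_{11}+e_{21}$, $B=e_{11}$ and $C=e_{21}$. Then $\mathfrak b_A=F_11_{\overline{(2,0)}}$, and the term $K_1^{-1}\otimes F_1$ of $\Delta F_1$ gives $h_{A,B,C}=v^{-1}$.

Take $(\phi(1),\phi(2))=(1,2)$ and $(\psi(1),\psi(2))=(3,4)$. Then $\theta^+_{A'}=E_1E_2^{(2)}$, $\theta^+_{B'}=E_1E_2$ and $\theta^+_{C'}=E_2$. Formula (1) gives $f_{A',B',C'}=1$, and the exponent is $-1$, in agreement with the theorem.

**Periodic matrices.** Fu also proves the identity between $g$ and $f$ for all canonical basis elements of $S(n,r)$, aperiodic or not [Fu, Theorem 3.8(2)]. Our argument gives this too, if one uses his description of the whole Schur algebra.

In that description, $S(n,r)=\operatorname{End}_H(\bigoplus_\lambda x_\lambda H)$, where $H$ is the extended affine Hecke algebra and the $x_\lambda H$ are its permutation modules. By [DDF, 3.8.1], this algebra is generated by $\zeta_r(\mathbf U_n)$ and the operators $z_s$, $s\ne0$, of multiplication by the central power sums $X_1^s+\dots+X_r^s\in H$. By construction, $D(z_s)=z_s\otimes1+1\otimes z_s$.

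Let $\chi$ be the placement fixing $1,\dots,n$. The matrices $A$ and $A^{\chi\chi}$ label the same double coset, so $R_{\chi\chi}$ extends an endomorphism by zero on the additional summands. Hence $R_{\chi\chi}(z_s)=z_sp_\chi$, and Step 3 applies to $z_s$. Thus Lemma 2 holds on all of $S(n,r)$, and (ii) and (iii) apply to arbitrary matrices.
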